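# Laguerre expansions on the cone from one Laplace transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Yuan Xu's closed formula for the reproducing kernels of Laguerre expansions on a cone. It uses no orthogonal basis, no spherical harmonics, and no addition or product formula. The Laplace transform of the weight is an average of powers of a quadratic expression, and this expression is linear along the rays of the cone. The reproducing property then follows by counting degrees. The same transform gives Xu's convolution inequalities, and hence his theorem on Cesàro means. A separate argument establishes the critical index in the remaining parameter range, as Xu conjectured.

## 1. Statements and previous work

### Notation

Let $d\ge2$ and $\kappa_1,\dots,\kappa_d\ge0$. Put
$$\alpha=\kappa_1+\dots+\kappa_d+\tfrac{d-2}2,\qquad \nu=\alpha+\tfrac12 .$$
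Points of the cone $\{(x,t)\in\mathbb R^{d+1}:|x|=t\}$ are written $X=(x,t)$ and $Y=(y,s)$. Let $w$ be the probability measure proportional to $\prod|y_i|^{2\kappa_i}s^{-1}e^{-s}$ times surface measure, and let $d\mu=e^s\,dw$. In polar coordinates $y=s\eta$,
$$d\mu=d\ell_{2\alpha}(s)\,d\sigma(\eta),\qquad d\ell_\beta(s)=\frac{s^\beta\,ds}{\Gamma(\beta+1)},$$
where $\sigma$ is the probability measure on the unit sphere with density proportional to $\prod|\eta_i|^{2\kappa_i}$.

Let $\Pi_n$ be the polynomials of degree at most $n$, restricted to the cone. Let $P_n(X,Y)$ be the reproducing kernel of $\mathcal V_n=\Pi_n\ominus\Pi_{n-1}$ in $L^2(w)$.

Define probability measures on $[-1,1]$ by
$$d\gamma_\lambda(v)=\frac{\Gamma(\lambda)}{\sqrt\pi\,\Gamma(\lambda-\frac12)}(1-v^2)^{\lambda-3/2}dv\quad(\lambda>\tfrac12),\qquad \gamma_{1/2}=\tfrac12(\delta_1+\delta_{-1}).$$
The beta integral gives $\int v^{2k}d\gamma_\lambda=(\frac12)_k/(\lambda)_k$, that is,
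$$\int e^{zv}\,d\gamma_\lambda(v)=F_\lambda(z^2/4),\qquad F_\lambda(z):=\sum_{k\ge0}\frac{z^k}{k!\,(\lambda)_k}.\tag{1}$$
The symbol $\mathbb E$ denotes the average over independent variables $u_1,\dots,u_d$ with laws $(1+u_i)\,d\gamma_{\kappa_i+1/2}(u_i)$. When $\kappa=0$, every $u_i$ equals $1$ and $\mathbb E$ can be ignored. Put
$$\langle x,y\rangle_u=\sum_i x_iy_iu_i,\qquad \rho=\sqrt{\tfrac12\big(ts+\langle x,y\rangle_u\big)}\in[0,\sqrt{ts}\,].$$

Xu's translation [14, Definition 4.1], written in the variable $v=\cos\theta$, is
$$Tg(X,Y)=\mathbb E\int_{-1}^1 g(t+s+2\rho v)\,e^{-\rho v}\,dm_\rho(v).$$
Here, with $j_\beta(z)=z^{-\beta}J_\beta(z)$ and $\zeta=\rho\sqrt{1-v^2}$,
$$dm_\rho(v)=\begin{cases}2^{\alpha-1}\pi^{-1/2}\,\Gamma(\nu)\,j_{\alpha-1}(\zeta)\,(1-v^2)^{\alpha-1}dv,&\alpha>0,\\[2pt] d\gamma_{1/2}(v)-\frac12\rho^2j_1(\zeta)\,dv,&\alpha=0.\end{cases}$$
The Laguerre polynomials are defined by $\sum_n L_n^\beta(z)r^n=(1-r)^{-\beta-1}e^{-rz/(1-r)}$. We write $\mathcal L_r(z)$ for this function when $\beta=2\alpha$.

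### The main theorem

**Theorem 1** ([14, Theorems 3.6 and 3.7]). *For all $\alpha\ge0$ and $n\ge 0$,*
$$P_n(X,Y)=TL_n^{2\alpha}(X,Y).\tag{2}$$
*For $0\le r<1$,*
$$\sum_{n\ge0}P_n(X,Y)r^n=\frac{e^{-r(t+s)/(1-r)}}{(1-r)^{2\alpha+1}}\;\mathbb E\int\exp\Big(\frac{2\sqrt r\,\rho v}{1-r}\Big)d\gamma_\nu(v).\tag{3}$$

### Its consequences

Set $\|f\|_p=\|fe^{-s/2}\|_{L^p(\mu)}$ on the cone and $\|g\|_{p,\beta}=\|g(z)e^{-z/2}\|_{L^p(\ell_\beta)}$ on the half-line. Define
$$f*g(X)=\int f(Y)\,Tg(X,Y)\,dw(Y).$$

**Theorem 2** ([14, §§4.1–4.2]).

*(a) Let $\alpha\ge\frac12$, and let $p,q,\tilde p\in[1,\infty]$ satisfy $1/\tilde p=1/p+1/q-1$. Then*
$$\|Tg(X,\cdot)\|_q\le e^{t/2}\|g\|_{q,2\alpha},\qquad \|f*g\|_{\tilde p}\le\|f\|_p\|g\|_{q,2\alpha}.$$

*(b) Let $\alpha\ge0$ and $C_\alpha=1/((2\alpha+1)\sqrt\pi)$. Then*
$$\|Tg(X,\cdot)\|_1\le e^{t/2}\big(\|g\|_{1,2\alpha}+C_\alpha\sqrt t\,\|g\|_{1,2\alpha+1/2}\big),$$
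$$\|f*g\|_1\le\|f\|_1\|g\|_{1,2\alpha}+C_\alpha\|\sqrt s\,f\|_1\|g\|_{1,2\alpha+1/2}.$$

For $\delta>-1$, the Cesàro mean $S_n^\delta$ has kernel $\binom{n+\delta}{n}^{-1}\sum_{k\le n}\binom{n-k+\delta}{n-k}P_k$ with respect to $w$. Put
$$g_n=\frac{L_n^{2\alpha+\delta+1}}{\binom{n+\delta}{n}},\qquad \tau=2\alpha+\tfrac12-\delta,\qquad \Lambda_n=\begin{cases}n^\tau,&\tau>0,\\ \log n,&\tau=0,\\ 1,&\tau<0.\end{cases}$$

**Theorem 3.** *Let $\alpha\ge0$. For $p=1$ and $p=\infty$, we have $\|S_n^\delta\|_{p\to p}\asymp\Lambda_n$ as $n\to\infty$. If $\alpha\ge\frac12$, this norm equals $\|g_n\|_{1,2\alpha}$.*

*If $\delta>2\alpha+\frac12$, then $\|S_n^\delta f-f\|_p\to0$ whenever $\|f\|_p<\infty$, for $1\le p\le\infty$. For $p=1$ and $p=\infty$, this condition on $\delta$ is necessary.*

For $p=\infty$, the convergence statement concerns those $f$ with $fe^{-s/2}\in C_0$. No other function is a limit of polynomials in this norm.

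### Previous proofs

Xu [14] starts from his addition formula for Jacobi polynomials on a bounded cone [13]. That formula rests on spherical $h$-harmonics and on a kernel formula for the triangle. He converts it into a Gegenbauer series and takes a confluent limit to obtain (3). He then obtains (2) from the Hille–Hardy formula and the product formulas of Watson and Boersma. His proof of Theorem 2 uses an integration formula for the intertwining operator, followed by several changes of variables.

Formula (3) is also, after rescaling, the kernel of the $(k,1)$-Laguerre semigroup. That kernel was found earlier by Kobayashi and Mano [7] for $\kappa=0$, and by Ben Saïd, Kobayashi and Ørsted [2] for all reflection groups. This approach decomposes into spherical $h$-harmonics, identifies each radial part with a Hille–Hardy kernel, and sums a Bessel–Gegenbauer series. The shortest earlier route to (2) that I know is that argument followed by Xu's last step.

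Xu proved Theorem 3 for $\alpha\ge\frac12$ [14, Theorem 4.11], using one-variable asymptotics of Markett [8]. For $\alpha<\frac12$ he obtained $L^1$ convergence when $\delta>2\alpha+1$, under an extra weight condition on $f$. He conjectured that $2\alpha+\frac12$ is still the critical index. For $\alpha=0$, complex squaring identifies the problem with even Hermite expansions in the plane, so that index is essentially contained in Thangavelu's work [12]. Sharma, Sikora and Thangavelu [9] recently settled the analogous one-variable problem.

### What is new

1. The proof of Theorem 1 in §2 checks the reproducing property directly. It needs none of the expansions or formulas just listed, only power series and gamma and beta integrals. It treats $\alpha=0$ and $\alpha>0$ together.
2. Both parts of Theorem 2 follow from the same computation, through one short lemma (§3).
3. Xu's conjecture is proved in §5. To my knowledge it was open for $0<\alpha<\frac12$. The exact norm identity is not claimed for $\alpha<\frac12$.

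Section 5 is not needed for Theorems 1 and 2, or for Theorem 3 with $\alpha\ge\frac12$. No result of [2], [13] or [14] is used, and Markett's estimate is reproved in the appendix.

## 2. Proof of Theorem 1

For $A=(a,a_0)\in\mathbb R^{d+1}$ put
$$e_A(Y)=e^{a_0s}E_a(y),\qquad E_a(y)=\mathbb E\,e^{\langle a,y\rangle_u}.$$
All moments of the $u_i$ are positive. Hence the coefficient of a monomial $A^{\mathbf k}$ in $e_A(Y)$ is a positive multiple of $Y^{\mathbf k}$.

In this section $X$ is fixed, and the parameters $A,B,z,r$ are small. Each integrand against $w$ is then $O(e^{s/2})$, even if the terms of its power series are replaced by their absolute values. This justifies termwise integration.

**Lemma 1.** *For small $A=(a,a_0)$ and $B=(b,b_0)$,*
$$\int e_Ae_B\,dw=\mathbb E\big[(1-a_0-b_0)^2-R\big]^{-\nu},\qquad R=|a|^2+|b|^2+2\langle a,b\rangle_u .$$

For $\kappa=0$ this is the classical Laplace transform of the Riesz measure on the light cone; see [4].

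*Proof.* Let $\mathcal G$ be the probability measure proportional to $\prod|y_i|^{2\kappa_i}e^{-|y|^2/2}dy$. We first check Dunkl's Gaussian identity [3]:
$$\int E_aE_b\,d\mathcal G=\mathbb E\,e^{R/2}.\tag{4}$$

Both sides factor over the coordinates, so consider one coordinate, with parameter $\kappa$. Put $[n]=n$ for even $n$ and $[n]=n+2\kappa$ for odd $n$. The moments of $\gamma_{\kappa+1/2}$ give $E_a(y)=\sum(ay)^n/[n]!$, where $[n]!=[1]\cdots[n]$. So the left side of (4) is
$$\sum_{i,j}M_{i+j}\frac{a^ib^j}{[i]!\,[j]!},\qquad M_{2k}=2^k(\kappa+\tfrac12)_k,\quad M_{2k-1}=0.$$
The right side is $e^{(a^2+b^2)/2}E_a(b)$. Both equal $e^{b^2/2}$ at $a=0$. Both solve $\mathcal DI=(a+b)I$, where $\mathcal Da^n=[n]a^{n-1}$. For the left side this follows from $M_{i+j+1}=([i]+[j])M_{i+j-1}$, and for the right side from $[2k+n]=2k+[n]$. The equation determines a power series in $a$ from its constant term, so (4) holds.

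Now write $\int E_a(s\eta)E_b(s\eta)\,d\sigma(\eta)=\sum H_ks^{2k}$, where $H_k$ is homogeneous of degree $2k$ in $(a,b)$. Since $\int|y|^{2k}d\mathcal G=2^k(\alpha+1)_k$, identity (4) gives
$$H_k=\frac{\mathbb ER^k}{4^kk!\,(\alpha+1)_k}.$$
Put $c=1-a_0-b_0$. Using $(2\nu)_{2k}=4^k(\nu)_k(\alpha+1)_k$, we obtain
$$\int e_Ae_B\,dw=\sum_k\frac{(2\nu)_{2k}H_k}{c^{2\nu+2k}}=\sum_k\frac{(\nu)_k\,\mathbb ER^k}{k!\,c^{2\nu+2k}}=\mathbb E(c^2-R)^{-\nu}.\qquad\square$$

**Step 1: put $B$ on the ray through $X$.** Take $B=zX/2$, so that $e_B(Y)=\mathbb Ee^{z\rho^2}$. The terms in $z^2$ in Lemma 1 cancel because $|x|=t$. Thus
$$\int\mathbb E[e^{z\rho^2}]\,e_A\,dw=\mathbb E(D-zN)^{-\nu},\tag{5}$$
where $D=(1-a_0)^2-|a|^2$ and $N=(1-a_0)t+\langle a,x\rangle_u$. Dividing the coefficient of $z^k$ by $(\nu)_k$ gives
$$\int\mathbb E[F_\nu(z\rho^2)]\,e_A\,dw=D^{-\nu}\,\mathbb E\,e^{zN/D}.\tag{6}$$

**Step 2: count degrees.** By (1), the right side of (3) is
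$$Q_r(Y)=\mathcal L_r(t+s)\;\mathbb E\,F_\nu\Big(\frac{r\rho^2}{(1-r)^2}\Big)=:\sum_nK_n(Y)\,r^n\qquad(|r|<1).$$
Since $s$ and $\rho^2$ are linear in $Y$, the point $Y$ enters only through $rY$. Hence $K_n\in\Pi_n$.

Put $\varepsilon=1-r$. Apply (6) with $z=r/\varepsilon^2$ and with $a_0$ replaced by $a_0-r/\varepsilon$. Then $D$ becomes $\Delta/\varepsilon^2$, where $\Delta=(1-\varepsilon a_0)^2-\varepsilon^2|a|^2$, and we get
$$\int Q_r\,e_A\,dw=\Delta^{-\nu}\,\mathbb E\exp\frac{r\big(a_0t+\langle a,x\rangle_u\big)-r\varepsilon t\,(a_0^2-|a|^2)}{\Delta}.$$
On the right, each coordinate of $A$ comes with exactly one factor $r$ or $1-r$. So the coefficient of $A^{\mathbf k}$ is a polynomial in $r$ of degree at most $|\mathbf k|$. At $r=1$ the right side is $e_A(X)$. Comparing coefficients in $A$ proves:

> For $f\in\Pi_k$, the series $\sum_n r^n\int K_nf\,dw$ is a polynomial in $r$ of degree at most $k$, and its value at $r=1$ is $f(X)$.

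The degree bound says that $K_n\perp\Pi_{n-1}$, so $K_n\in\mathcal V_n$ for every $n$. For $f\in\mathcal V_n$, therefore, only the $n$-th term of the series survives, and $\int K_nf\,dw=f(X)$. Thus $K_n=P_n(X,\cdot)$, which is (3).

**Step 3: read off the coefficients.** Insert the power series of the Bessel function. In both cases the absolutely continuous part of $m_\rho$ has density
$$\frac{\Gamma(\nu)}{\sqrt\pi}(1-v^2)^{\alpha-1}\sum_{j\ge0}\frac{(-\zeta^2/4)^j}{j!\,\Gamma(\alpha+j)},\tag{7}$$
where $1/\Gamma(0)=0$. Including the atoms when $\alpha=0$, this says
$$m_\rho=\sum_{j\ge0}\frac{(-\rho^2/4)^j}{j!\,(\nu)_j}\,\gamma_{\nu+j}.$$
Now (1) and the binomial theorem give a form of Sonine's integral:
$$\int e^{zv}dm_\rho(v)=\sum_{j,k}\frac{(-\rho^2/4)^j(z^2/4)^k}{j!\,k!\,(\nu)_{j+k}}=F_\nu\Big(\frac{z^2-\rho^2}4\Big).\tag{8}$$
This holds for every $z$. Take $z=-\rho\frac{1+r}{1-r}$. Then
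$$\mathcal L_r(t+s+2\rho v)\,e^{-\rho v}=\mathcal L_r(t+s)\,e^{zv},\qquad \frac{z^2-\rho^2}4=\frac{r\rho^2}{(1-r)^2}.$$
Hence $T\mathcal L_r=Q_r$. The coefficient of $r^n$ is (2). $\blacksquare$

## 3. Proof of Theorem 2

With $A=0$, the right side of (5) is $(1-zt)^{-\nu}$. So, when $Y$ has law $w$, the variable $\rho^2$ is distributed as $t$ times a gamma variable of shape $\nu$. The measure $\mu$ is homogeneous of degree $2\nu$. Scaling therefore gives
$$\int\mathbb E[\rho^{2\lambda}]\,e^{-cs}d\mu=\frac{\Gamma(\nu+\lambda)}{\Gamma(\nu)}\,t^\lambda c^{-2\nu-\lambda}\qquad(\lambda\ge0,\ c>0).\tag{9}$$

**Lemma 2.** *For $\theta\ge0$ and Borel $G\ge0$,*
$$\frac{\Gamma(\nu)}{\Gamma(\nu+\theta)}\int\mathbb E\Big[\rho^{2\theta}\!\int G(t+s+2\rho v)\,d\gamma_{\nu+\theta}(v)\Big]d\mu(Y)=t^\theta\int G\,d\ell_{2\alpha+\theta}.$$

The case $\theta=0$, $\alpha>0$ is conservation of mass for the translation of Ben Saïd and Deleaval [1].

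*Proof.* Each side integrates $G$ against a positive measure on $[0,\infty)$. By uniqueness of Laplace transforms, it suffices to take $G(z)=e^{-cz}$ with $c>0$. By (1) and (9), the left side is then
$$e^{-ct}\sum_k\frac{c^{2k}}{k!}\,t^{\theta+k}c^{-2\nu-\theta-k}=t^\theta c^{-2\nu-\theta}.$$
This equals the right side. $\square$

Put $G(z)=g(z)e^{-z/2}$. The map $fe^{-s/2}\mapsto(f*g)e^{-t/2}$ has, with respect to $\mu$, the symmetric kernel
$$k_g(X,Y)=e^{-(t+s)/2}\,Tg(X,Y)=\mathbb E\int G(t+s+2\rho v)\,dm_\rho(v).$$
As in [6] and [14], it remains to dominate $m_\rho$ by a positive measure.

**(a)** By (7), $dm_\rho=F_\alpha(-\zeta^2/4)\,d\gamma_\nu$. For $\alpha\ge\frac12$, formula (1) gives $|F_\alpha(-\zeta^2/4)|\le1$, so $|m_\rho|\le\gamma_\nu$. Jensen's inequality and Lemma 2 with $\theta=0$ yield
$$\|k_g(X,\cdot)\|_{L^q(\mu)}\le\|g\|_{q,2\alpha}.$$
For $q=\infty$, Lemma 2 shows that null sets in the argument of $G$ do not matter. This proves the first inequality.

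By the inequalities of Minkowski and Hölder, the operator with kernel $k_g$ maps $L^1\to L^q$ and $L^{q'}\to L^\infty$ with norm at most $\|g\|_{q,2\alpha}$. Riesz–Thorin interpolation gives the second inequality.

**(b)** Let $\Psi(\zeta)=F_{\alpha+1}(-\zeta^2/4)$. The sum in (7) equals $(\alpha\Psi+\frac12\zeta\Psi')/\Gamma(\alpha+1)$. By (1),
$$|\Psi|\le1,\qquad|\Psi'|\le\int|v|\,d\gamma_{\alpha+1}=\frac{\Gamma(\alpha+1)}{\sqrt\pi\,\nu\,\Gamma(\nu)}.$$
Hence
$$|m_\rho|\le\gamma_\nu+C_\alpha\frac{\Gamma(\nu)}{\Gamma(\nu+\frac12)}\,\rho\,\gamma_{\nu+1/2}.$$
For $\alpha=0$, the first term accounts for the atoms. Lemma 2 with $\theta=0$ and $\theta=\frac12$ gives the first inequality. Symmetry of $k_g$ and Fubini's theorem give the second. $\blacksquare$

## 4. Proof of Theorem 3

We use the following one-variable estimate. Its $L^1$ part is due to Markett [8], and the appendix proves all of it.

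**Lemma 3.** *Let $R_j=2^j/n$, $I_0=[0,2R_0]$, and $I_j=[R_j/2,2R_j]$ for $j\ge1$. As $n\to\infty$,*
$$\|g_n\|_{1,2\alpha}\asymp\sum_{j\ge0}R_j^\nu\,\|g_n1_{I_j}\|_{2,2\alpha}\asymp\Lambda_n.$$

Multiplying $\sum P_nr^n=T\mathcal L_r$ by $(1-r)^{-\delta-1}$ shows that $S_n^\delta f=f*g_n$. The kernel $k_{g_n}$ is $e^{-(t+s)/2}$ times a symmetric polynomial kernel. So for $p=1$ and $p=\infty$,
$$\|S_n^\delta\|_{p\to p}=\sup_X\int|k_{g_n}(X,Y)|\,d\mu(Y).\tag{10}$$
At $X=0$ we have $\rho=0$, and the integral equals $\|g_n\|_{1,2\alpha}$. For $\alpha\ge\frac12$, Theorem 2(a) shows that this is the supremum, and Lemma 3 gives its order. For $\alpha<\frac12$, the matching upper bound is proved in §5.

For each $c>0$, polynomials times $e^{-cs}$ are dense in $C_0$ and in $L^p(\mu)$, $p<\infty$. Indeed, an annihilating functional, multiplied by $e^{-cs}$, is a measure with a finite exponential moment and with all polynomial moments zero. Its Fourier transform is analytic, and hence vanishes.

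For polynomials $f$, clearly $S_n^\delta f\to f$. If $\delta>2\alpha+\frac12$, the norms are bounded for $p=1,\infty$, and so for all $p$ by interpolation. Density then gives convergence. If $\delta\le2\alpha+\frac12$, the norms on $L^1$ and on $C_0$ are unbounded. The uniform boundedness principle then gives a function for which convergence fails. $\blacksquare$

## 5. The conjectured range

We show that (10) is $O(\Lambda_n)$ for every $\alpha\ge0$. The kernel is an average of kernels that behave like even Hermite kernels in dimension $4\alpha+2$. To these we apply an $L^2$ bound together with a support bound, as is usual for Bochner–Riesz means [5, 12]. All constants in this section are independent of $X$ and $n$.

Fix $X$. Give $(Y,u,v)$ the product $\tilde\mu$ of $\mu$, the law of $u$, and $\gamma_\nu$. Put $\xi=\rho v$. Let $m^0_\xi$ be the measure $m_{|\xi|}$ of the case $\alpha=0$. For continuous $g$, with $G(z)=g(z)e^{-z/2}$, define
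$$Ug(Y,u,v)=\int G(t+s+2\xi v')\,dm^0_\xi(v').$$
Define functions $h_n$ by
$$\mathcal M_\omega=(1-\omega^2)^{-2\nu}\exp\frac{2\omega\xi-\frac12(1+\omega^2)(t+s)}{1-\omega^2}=\sum_nh_n\omega^n .$$
Since $F_{1/2}(z^2)=\cosh2z$, formula (8) for $m^0_\xi$ gives $U\mathcal L_{\omega^2}=\frac12(\mathcal M_\omega+\mathcal M_{-\omega})$. By (1), the average of this over $u$ and $v$ is $e^{-(t+s)/2}Q_{\omega^2}$. Comparing coefficients,
$$UL_n^{2\alpha}=h_{2n},\qquad k_g(X,Y)=\mathbb E\int Ug\,d\gamma_\nu\quad\text{for every polynomial }g.\tag{11}$$

**Lemma 4.** $\|h_{2n}\|^2_{L^2(\tilde\mu)}\le C\binom{n+2\alpha}n$.

*Proof.* By (1) and (9), $\int e^{2\lambda\xi-cs}d\tilde\mu=c^{-2\nu}e^{\lambda^2t/c}$. For small real $\omega,\omega'$ put $z=\omega\omega'$, and take
$$c=\frac{1-z^2}{(1-\omega^2)(1-\omega'^2)},\qquad\lambda=\frac{(\omega+\omega')(1-z)}{(1-\omega^2)(1-\omega'^2)}.$$
Then $\lambda^2/c-c=-(1-z)/(1+z)$, so
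$$\int\mathcal M_\omega\mathcal M_{\omega'}\,d\tilde\mu=(1-z^2)^{-2\nu}\phi(z),\qquad\phi(z)=\exp\Big(-t\,\frac{1-z}{1+z}\Big).$$
For small complex $\omega$, the function $e^{s/4}\mathcal M_\omega$ is bounded, so we may compare coefficients. Thus the $h_n$ are orthogonal, and
$$(1+z)\sum_n\|h_n\|^2z^n=(1-z^2)^{-2\alpha}\,\frac{\phi(z)}{1-z}.$$
Since $\sum_{j\le n}(2\alpha)_j/j!=\binom{n+2\alpha}n$, it suffices to bound the coefficients of $\phi(z)/(1-z)$ uniformly in $n$ and $t$.

These coefficients are the partial sums at $z=1$ of the Taylor series of $\phi$. The function $\phi$ is bounded in the unit disc, with boundary values $\phi(e^{2i\theta})=e^{it\tan\theta}$. By Dirichlet's formula, the $n$-th partial sum is
$$\frac2\pi\int_0^{\pi/2}\cos(t\tan\theta)\frac{\sin(2n+1)\theta}{\sin\theta}\,d\theta=\frac1\pi\sum_\pm\int_0^1\sin\big((2n+1)\theta\pm t\tan\theta\big)\frac{d\theta}\theta+O(1).$$

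Following Stein and Wainger [11], split at $\theta_0=\min(1,t^{-1/3})$. On $[0,\theta_0]$, replacing $\tan\theta$ by $\theta$ costs $O(t\theta_0^3)=O(1)$ and leaves a bounded sine integral.

If $t>1$, use van der Corput's lemma on $[\theta_0,1]$. It states [10, Chapter VIII, §1.2] that a smooth real phase with $|\Phi'''|\ge t$ on $[a,b]$ satisfies
$$\Big|\int_a^be^{i\Phi}\chi\Big|\le Ct^{-1/3}\Big(|\chi(b)|+\int_a^b|\chi'|\Big).$$
It applies because $\tan'''\ge2$, and with $\chi=1/\theta$ it gives $Ct^{-1/3}/\theta_0=C$. $\square$

The $L_n^{2\alpha}$ are orthogonal, with $\|L_n^{2\alpha}\|_{2,2\alpha}^2=\binom{n+2\alpha}n$. Their images $h_{2n}$ are orthogonal too. Hence, for polynomials $g$,
$$\|Ug\|_{L^2(\tilde\mu)}\le C\|g\|_{2,2\alpha}.$$
This extends to continuous $g$ of compact support. The density argument of §4, on the half-line, gives polynomials $p_k$ with $\sup|p_k-g|e^{-z/4}\to0$. Then $\|p_k-g\|_{2,2\alpha}\to0$ and $Up_k\to Ug$ pointwise, so Fatou's lemma applies.

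Suppose that $g$ is supported in $[0,R]$. Then $Ug$ vanishes unless $t+s+2\xi\le R$ or $t+s-2\xi\le R$. By Lemma 2 with $\theta=0$, each of these sets has $\tilde\mu$-measure $\ell_{2\alpha}([0,R])=R^{2\nu}/\Gamma(2\nu+1)$. Cauchy–Schwarz gives
$$\|Ug\|_{L^1(\tilde\mu)}\le CR^\nu\|g\|_{2,2\alpha}.$$

Finally, take a continuous partition of unity with $0\le\chi_j\le1_{I_j}$. By (11) and Lemma 3,
$$\int|k_{g_n}(X,Y)|\,d\mu(Y)\le\sum_j\|U(\chi_jg_n)\|_{L^1(\tilde\mu)}\le C\sum_jR_j^\nu\|g_n1_{I_j}\|_{2,2\alpha}\le C\Lambda_n.\qquad\blacksquare$$

## 6. The solid cone

The transfer is the same as in [14, §5]. Let $d\ge1$ and $\kappa_1,\dots,\kappa_{d+1}\ge0$. Give $\{|x|\le t\}$ the weight
$$\prod_{i\le d}|x_i|^{2\kappa_i}\,(t^2-|x|^2)^{\kappa_{d+1}-1/2}e^{-t}.$$
Put $x_{d+1}=\pm\sqrt{t^2-|x|^2}$. This identifies functions on the solid cone with functions on the conic surface in $\mathbb R^{d+2}$ that are even in $x_{d+1}$. It preserves normalized integrals and polynomial degrees.

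The reproducing kernels are therefore the averages of the surface kernels over the sign of $y_{d+1}$. This averaging deletes the factor $1+u_{d+1}$ from the law of $u_{d+1}$. It preserves all upper bounds, and it does not change the kernel at the apex.

So Theorems 1–3 hold on the solid cone, with this law of $u_{d+1}$ and with $\alpha=\kappa_1+\dots+\kappa_{d+1}+\frac{d-1}2$.

## Appendix: proof of Lemma 3

Cauchy–Schwarz bounds $\|g_n\|_{1,2\alpha}$ by a constant times the sum. We bound the sum above and the norm below, for large $n$.

Put $b=2\alpha+\delta+1>0$ and $\lambda=4n+2b+2$. Let $\psi(x)=c_nx^{b+1/2}e^{-x^2/2}L_n^b(x^2)$, normalized in $L^2(0,\infty)$, so that $c_n\asymp n^{-b/2}$. Laguerre's differential equation reads
$$\psi''+V\psi=0,\qquad V=\lambda-x^2+(\tfrac14-b^2)x^{-2}.$$
The three-term recurrence gives $\int x^2\psi^2=\lambda/2$ and $\int x^{2k}\psi^2=O_k(n^k)$.

Write $\operatorname{av}_j$ for the mean over $J_j=\{x\ge0:x^2\in I_j\}$. For $j\ge1$, the substitution $z=x^2$ gives
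$$\|g_n1_{I_j}\|_{1,2\alpha}\asymp2^{j\tau/2}n^{1/4}\operatorname{av}_j|\psi|,\qquad R_j^\nu\|g_n1_{I_j}\|_{2,2\alpha}\asymp2^{j\tau/2}n^{1/4}(\operatorname{av}_j\psi^2)^{1/2}.\tag{12}$$

*Small $x$.* The power series of $L_n^b$ gives $|L_n^b(z)|\le Cn^be^{nz}$. So each fixed term of the sum in Lemma 3 is $O(1)$. Also $\int_0^{K/\sqrt\lambda}\psi^2=O(1/n)$ for fixed $K$.

*Large $x$.* If $2^j\ge n^2$, the moment bounds give $\operatorname{av}_j\psi^2\le C_kn^{-1/2}(n^2/2^j)^k$. Taking $k>\tau$, these terms contribute $O(n^\tau)=O(\Lambda_n)$.

*The middle range.* Fix $K\ge10$ with $|b^2-\frac14|\le0.09K^2$, and let $J=[K/\sqrt\lambda,\,0.9\sqrt\lambda]$. On $J$,
$$0.1\lambda\le V\le1.1\lambda,\qquad\int_J|V'|\le\lambda,\qquad|V'|\le2\sqrt\lambda+0.02\lambda^{3/2}.$$
Make the Prüfer substitution $\psi=\mathcal A\sin\vartheta$, $\psi'=\sqrt V\mathcal A\cos\vartheta$, with $\mathcal A>0$. Then
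$$(\log\mathcal A)'=-\frac{V'}{2V}\cos^2\vartheta,\qquad\vartheta'=\sqrt V+\frac{V'}{4V}\sin2\vartheta\asymp\sqrt\lambda.$$
So $\mathcal A$ is comparable to a single number $\mathcal A_0$ throughout $J$. On each subinterval of length at least $\lambda^{-1/2}$, the means of $|\psi|$ and $\psi^2$ are comparable to $\mathcal A_0$ and $\mathcal A_0^2$.

Chebyshev's inequality gives
$$1\ge\int_J\psi^2\ge1-\frac{0.5}{0.81}-O(1/n),$$
and therefore $\mathcal A_0\asymp n^{-1/4}$.

There is a fixed $j_0\ge1$ such that $J_j\subset J$ and $|J_j|\ge\lambda^{-1/2}$ whenever $j\ge j_0$ and $2^j<n^2$. For these $j$, both quantities in (12) are comparable to $2^{j\tau/2}$, and their sums are comparable to $\Lambda_n$. The intervals $I_j$ have bounded overlap, so both bounds follow. $\square$
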